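\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Tr}{Tr}

\title{Orders of isometries of finite linking forms and periodicity of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

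\begin{document}

\begin{abstract}
For every prime $p$ and all $k,m>0$ we determine which non-degenerate symmetric bilinear forms on a free $\Z_{p^k}$-module have an isometry of order $m$, and which have such an isometry without non-zero fixed points. Both $p=2$ and $p\mid m$ are allowed. We answer the second question for all finite linking forms, and the first also for all even linking forms, among them those of cyclic branched covers of knots. As an application we extend Naik's periodicity criterion to primes that divide the period.
\end{abstract}
\maketitle

\section{Introduction}

An oriented link $L\subset S^3$ is \emph{$m$-periodic} if it is preserved, with its orientation, by a rotation of order $m$ whose axis misses $L$. The rotation induces an isometry of the linking form of each cyclic branched cover of $L$. Naik \cite{Naik0,Naik} turned this fact into a periodicity criterion. It leads to two algebraic questions: which linking forms have an isometry of order $m$, and which have one without non-zero fixed points?

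Borodzik, Grabowski, Kr\'ol and Marchwicka \cite[Theorem 1.3]{BGKM} answered both questions for forms on free $\Z_{p^k}$-modules when $m=q^r$ and $p,q$ are distinct odd primes. Kn\"otzele and M\"oller \cite{KM} have since classified the isometries of forms on groups of odd order, provided that the order of the isometry is prime to that of the group. Over finite fields, the element orders of symplectic and special orthogonal groups are described in \cite{But}. Without any coprimality assumption, Politarczyk \cite{Pol} proved that a self-dual finite module over a finite cyclic group $\langle t\rangle$, on which $t\pm1$ are invertible, carries a unique invariant linking form. That result does not say which orders occur on a given abelian group.

Here we answer both questions for all $p$, $k$ and $m$, and we also treat modules that are not free. The new phenomena occur when $p$ divides $m$.

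We first fix terminology. All forms are non-degenerate and all sums of forms are orthogonal. A \emph{$p^k$-form}, or \emph{free} form, is a free $\Z_{p^k}$-module $B$ with a symmetric bilinear form $\beta$. We identify it with the linking form $\beta/p^k$. A linking form on a finite abelian $p$-group is a sum $T=T_1\oplus\dots\oplus T_k$ of $p^i$-forms $T_i$. A $p^k$-form is \emph{even} if $\beta(x,x)\in2\Z_{p^k}$ for all $x$, and \emph{odd} otherwise. The form $T$ is even if all the $T_i$ are. Thus for odd $p$ every form is even. An even $p^k$-form of even rank is determined by its rank and its \emph{index} $\epsilon$, which is $1$ if the form is hyperbolic and $-1$ if not. For $p^k=2$ only the hyperbolic form exists, and conditions on the index are to be ignored.

\begin{definition}\label{def:dform}
Let $d\ge3$ be prime to $p$. As in \cite{BGKM}, let $[d|p]$ be the least $f>0$ with $p^f\equiv\pm1\pmod d$, and let $\eta(d)$ be this sign. Let $S_i(d)$ be the even $p^i$-form of rank $2[d|p]$ and index $\eta(d)$. A \emph{$d$-form} is a sum $T=\bigoplus_iS_i(d)^{n_i}$.

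If $d\in\{1,2\}$ is prime to $p$, then every linking form $T$ on a $p$-group is called a $d$-form, and $n_i=\rank T_i$. In all cases, a \emph{level} of $T$ is an $i$ with $n_i>0$.
\end{definition}

The next two definitions give the numbers that govern the $p$-part of $m$.

\begin{definition}\label{def:e}
Let $T\neq0$ be an even $d$-form with highest level $k$. Put $h_i=n_i-1$ if $d\le2$, $p$ is odd and $n_i$ is even and positive. Otherwise put $h_i=n_i$. For each level $i$ let
\[H_i=h_i+2(h_{i+1}+\dots+h_k),\qquad E_i=i-1+\lceil\log_pH_i\rceil,\]
with the following changes.
\begin{itemize}
\item[(X1)] If $d\le2$, $p$ is odd and $n_k=1$, then $E_k=0$.
\item[(X2)] If $d\le2$, $p=3$, $k\ge3$, $n_k=n_{k-1}=1$ and $\det T_k\equiv\det T_{k-1}\pmod3$, then $E_{k-1}=k-2$.
\item[(X3)] Suppose $p=2$, $k\ge3$ and $(d,n_k)$ is $(3,1)$ or $(1,2)$. Then $E_k=k-2$ for $d=3$ and $E_k=\max(k-2,2)$ for $d=1$. If $k-1$ is a level, then $E_{k-1}=k-2+\lceil\log_2(n_{k-1}+n_k)\rceil$.
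\end{itemize}
We define $e_d(T)$ to be the maximum of $E_i$ over all levels $i$.
\end{definition}

\begin{definition}\label{def:odd}
An odd $2^k$-form can be written as $B=\diag(a_1,\dots,a_n)$. For $k\ge2$ let $\gamma(B)=\sum_j(-1)^{(a_j-1)/2}\in\Z_8$. Put $h=n-1$ if $n$ is odd, $h=n-2$ if $k\ge2$ and $\gamma(B)=\pm2$, and $h=n$ otherwise. We set
\[e_1(B)=k-1+\lceil\log_2h\rceil,\]
except that $e_1(B)=\min(k-1,1)$ for $n=1$, and that for $k\ge2$ the following values are used.
\[
\begin{array}{l|l}
B&e_1(B)\\\hline
n=2,\ \det B\equiv3\pmod4&\max(k-2,1)\\
n=2,\ \det B\equiv1\pmod8&\max(k-2,2)\\
n=2,\ \det B\equiv5\pmod8&\max(k-1,2)\\
n=3&\max(k-1,2)\\
B\cong\diag(1,1,1,1)&\max(k,3)
\end{array}
\]
For $k=2$ the second and third rows coincide.
\end{definition}

\begin{theorem}\label{thm:main}
Let $p$ be any prime, let $T\ne0$ be a linking form on a finite abelian $p$-group, and let $m=p^am'$ with $p\nmid m'$. Call a splitting $T\cong\bigoplus_{d\in D}T^{(d)}$ \emph{admissible} if $D$ is a set of positive integers with least common multiple $m'$, each $T^{(d)}$ is a non-zero $d$-form, and
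\[a\le\max_{d\in D}e_d(T^{(d)}).\]
\begin{itemize}
\item[(a)] Suppose that $T$ is free or even; for odd $p$ this is no restriction. Then $T$ has an isometry of order $m$ if and only if it has an admissible splitting.
\item[(b)] An arbitrary $T$ has an isometry of order $m$ without non-zero fixed points if and only if it has an admissible splitting with $1\notin D$.
\end{itemize}
\end{theorem}

The isometry group of a finite linking form is the product of those of its primary parts, so nothing is lost by working with $p$-groups. The existence of an admissible splitting is a finite check on ranks, indices, determinants and $\gamma$; see Section~\ref{sec:forms}. For prime powers it reads as follows. We write $\|x\|$ for the distance from $x$ to $8\Z$.

\begin{corollary}\label{cor:main}
Let $p,q$ be any primes, let $B$ be a $p^k$-form of rank $n>0$, and let $r>0$.
\begin{itemize}
\item[(a)] $B$ has an isometry of order $p^r$ if and only if $r\le e_1(B)$. Every such isometry has a non-zero fixed point.
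\item[(b)] Let $q\ne p$, $q^r\ge3$ and $f=[q^r|p]$. An even $B$ has an isometry of order $q^r$ if and only if $n>2f$, or $n=2f$ and $\epsilon(B)=\eta(q^r)$. An odd $B$ has one if and only if $n>2f$ and, when $k\ge2$, also $n\ge2f+\|\gamma(B)-2+2\eta(q^r)\|$.
\item[(c)] In (b), if $q=2$, the isometry can be chosen without non-zero fixed points whenever it exists. If $q$ is odd, an isometry of order $q^r$ without non-zero fixed points exists if and only if $B$ is even, $n=2[q|p]c\ge2f$ for an integer $c$, and $\epsilon(B)=\eta(q)^c$.
\end{itemize}
\end{corollary}

For distinct odd $p,q$ this is the theorem of \cite{BGKM}. For odd $p$ and $a=0$, Theorem~\ref{thm:main} also follows from \cite{KM}. We go beyond these results in three ways.
\begin{itemize}
\item The order $m$ may be divisible by $p$.
\item The prime $p$ may be $2$, and a free form may be odd.
\item For $p\mid m$ we treat modules that are not free. This does not reduce to the free case, because an isometry need not preserve any splitting into free forms.
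\end{itemize}
One case is left open, and it lies outside the setting of \cite{BGKM}: part (a) when $p=2$, $4\mid m$ and $T$ is neither free nor even. It does not arise for branched covers of knots; see Remark~\ref{rem:left}.

The proof occupies Sections~\ref{sec:forms}--\ref{sec:odd}. Section~\ref{sec:forms} recalls the classification of forms. Section~\ref{sec:tame} reduces Theorem~\ref{thm:main} to finding the exponents of Sylow $p$-subgroups of certain orthogonal, unitary and linear groups. Section~\ref{sec:upper} bounds these exponents by counting paths. The count is modelled on Oblak's computation \cite{Obl} of the largest nilpotency index of a matrix commuting with a given nilpotent matrix. Sections~\ref{sec:regular} and~\ref{sec:lower} show that the bounds are attained. Odd forms are treated in Section~\ref{sec:odd}. In Section~\ref{sec:links} we prove the following application.

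\begin{theorem}\label{thm:app}
Let $L$ be an $m$-periodic link whose $n$-fold cyclic branched cover $\Sigma_n(L)$ is a rational homology sphere. Let $p$ be any prime, write $m=p^am'$ with $p\nmid m'$, and let $T=H_1(\Sigma_n(L);\Z)_p$ be the $p$-primary part of the linking form.
\begin{itemize}
\item[(a)] There is a splitting $T=\bigoplus_{d\mid m'}T^{(d)}$ into $d$-forms, possibly zero, such that for each $c\mid m'$ the group $\bigoplus_{d\mid c}T^{(d)}$ is isomorphic to $H_1(\Sigma_n(L/\Z_{m'/c});\Z)_p$.
\item[(b)] We have $a\le e_d(T^{(d)})$ for every $d>1$ with $T^{(d)}\ne0$. The same holds for $d=1$ if $T^{(1)}$ is free or even and needs at least $n$ generators.
\end{itemize}
\end{theorem}

\begin{example}
If $p$ is odd and $K$ is a knot with $H_1(\Sigma_2(K);\Z)_p\cong\Z_{p^k}^2$, then $e_1=k-1$, so $K$ is not $p^k$-periodic.

The closure of the braid $(\sigma_1\sigma_2^{-1})^{12}$ is $12$-periodic, and its double cover has first homology $\Z_{144}\oplus\Z_{720}$. Its quotients by $\Z_3$ and $\Z_2$ have determinants $45$ and $320$. Hence the $2$-part of the linking form is $S_4(3)$, with $e_3=2$ by (X3), and the $3$-part is $S_2(4)$, with $e_4=1$. Equality holds in (b) for both primes.
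\end{example}

\section{Linking forms and symmetric forms}\label{sec:forms}

We use the following classical facts; see \cite{Wall,KK} and \cite[Chapter 15]{CS}.

\begin{theorem}\label{thm:class}\leavevmode
\begin{itemize}
\item[(a)] For odd $p$, a $p^k$-form is diagonalizable and is determined by its rank and the square class of its determinant.
\item[(b)] An even $2^k$-form is a sum of hyperbolic planes and at most one copy of $\mat2112$.
\item[(c)] For $p^k>2$, an even $p^k$-form $B$ is hyperbolic if and only if the quadratic form $\beta(x,x)/2$ on $B/pB$ is. The index is multiplicative on even forms of even rank.
\item[(d)] For $k\ge2$, if we put $\gamma=2-2\epsilon$ on even forms, then $\gamma$ is an additive invariant of $2^k$-forms. An odd $2^k$-form is diagonalizable. It is determined by its rank, by $\gamma$ if $k\ge2$, and by its determinant modulo $8$ if $k\ge3$.
\end{itemize}
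\end{theorem}

Here $\gamma$ is the Brown invariant of $\beta(x,x)\bmod4$. The oddity used in \cite{CS} is $\gamma$ if $\det B\equiv\pm1\pmod 8$, and $\gamma+4$ otherwise. A linking form $\lambda$ on a $2$-group is even exactly when $2^ix=0$ implies $2^{i-1}\lambda(x,x)=0$ for all $i\geq1$. Hence summands of even forms are even.

\begin{lemma}\label{lem:split}
Let $B$ be an odd and $C$ an even $2^k$-form, and let $n'=\rank B-\rank C$. Then $C$ is a summand of $B$ if and only if $n'\ge1$ and, when $k\ge2$, also $n'\ge\|\gamma(B)-\gamma(C)\|$.
\end{lemma}
\begin{proof}
A complement is odd, hence diagonal, and this gives necessity. Conversely, choose a diagonal form $B'$ of rank $n'$ with entries $\pm1$ and, if $k\geq2$, with $\gamma(B')=\gamma(B)-\gamma(C)$. An odd form of rank $n$ has determinant $(-1)^{(n-\gamma)/2}$ modulo $4$. So, after multiplying one entry of $B'$ by $5$ if necessary, $B'\oplus C$ and $B$ have the same invariants.
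\end{proof}

We write $\Zh_p$ for the $p$-adic integers. The next lemma follows by induction from the binomial theorem, and we often use it without comment.

\begin{lemma}\label{lem:power}
Let $Z$ be a square matrix over an unramified extension of $\Zh_p$. If $p^j>2$ and $c\ge0$, then $(1+p^jZ)^{p^c}\equiv1+p^{j+c}Z\pmod{p^{j+c+1}}$. If $p=2$ and $c\ge1$, then $(1+2Z)^{2^c}\equiv1+2^{c+1}(Z+Z^2)\pmod{2^{c+2}}$.
\end{lemma}

\section{Centralizers of isometries of order prime to $p$}\label{sec:tame}

Let $d$ be prime to $p$, let $\zeta$ be a primitive $d$-th root of unity, and put $\cO=\Zh_p[\zeta]$. This is a discrete valuation ring with maximal ideal $(p)$. To a $d$-form $T$ we attach the module
\[M=M_1\oplus\dots\oplus M_k,\qquad M_i=(\cO/p^i)^{n_i},\]
and a group $G_d(T)$ of one of three types.
\begin{itemize}
\item \emph{Orthogonal type, $d\le2$.} Here $M=T$ with its form $\lambda$, and $G_d(T)$ is its isometry group.
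\item \emph{Unitary type, $\eta(d)=-1$.} The ring $\cO$ has degree $2[d|p]$ and an involution with $\bar\zeta=\zeta^{-1}$. Let $\cO_0$ be the fixed ring. We give $M$ the hermitian form $\lambda$, with values in $\cO[1/p]/\cO$, that is the sum of the forms $x\bar y/p^i$. Then $G_d(T)$ is its isometry group.
\item \emph{Linear type, $\eta(d)=1$.} The ring $\cO_0=\cO$ has degree $[d|p]$, and $G_d(T)=\operatorname{Aut}_{\cO}M$.
\end{itemize}
In the unitary type the trace $\cO\to\cO_0$ and the norm $\cO^\times\to\cO_0^\times$ are onto. By the usual diagonalization, every hermitian linking form on $M$ is therefore isometric to $\lambda$. If a $d$-form $T$ is the sum of two $d$-forms, then the group of either summand embeds in $G_d(T)$.

The following decomposition is standard; compare \cite{Mil,KM,Pol}. We write $\Phi_d$ for the cyclotomic polynomial.

\begin{proposition}\label{prop:tame}\leavevmode
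\begin{itemize}
\item[(a)] Let $s$ be an isometry of $T$ with $s^{m'}=1$ and $p\nmid m'$. Then $T$ is the sum of the $d$-forms $T^{(d)}=\ker\Phi_d(s)$, $d\mid m'$. An isometry commuting with $s$ preserves $T^{(d)}$, and its order there divides the exponent of $G_d(T^{(d)})$.
\item[(b)] Every $d$-form $T$ has an isometry $s$ with $\Phi_d(s)=0$ whose centralizer is $G_d(T)$.
\end{itemize}
\end{proposition}
\begin{proof}
The ring $\Zh_p[t]/(t^{m'}-1)$ is a product of rings $\cO$ belonging to the divisors $d$ of $m'$. The involution $t\mapsto t^{-1}$ permutes the factors. Accordingly $T$ is an orthogonal sum of pieces, one for each orbit, and the centralizer of $s$ preserves them.

If $d\le2$, then $s=\pm1$ on the piece. If $\eta(d)=1$, the orbit consists of two factors. The piece is then $M\oplus\operatorname{Hom}(M,\mathbb Q/\Z)$ with the hyperbolic form, for an $\cO$-module $M$. It is a $d$-form, and the centralizer is $\operatorname{Aut}_{\cO}M$.

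If $\eta(d)=-1$, the piece is an $\cO$-module. As $\cO$ is unramified, its form is $\Tr_{\cO/\Zh_p}\circ\lambda$ for a unique hermitian form $\lambda$, and the centralizer is the isometry group of $\lambda$. It remains to identify the form $\Tr(x\bar y)$ on $\cO/p^i$. It is even, with quadratic form $\Tr_{\cO_0/\Zh_p}(x\bar x)$. With $f=[d|p]$, this quadratic form has $(p^f+1)(p^{f-1}-1)$ non-trivial zeros on $\cO/p$, while the hyperbolic one has $(p^f-1)(p^{f-1}+1)$. So the form is $S_i(d)$.

Collecting the pieces with the same $d$ proves (a). Since $M$ can be chosen freely, every $d$-form occurs as a single piece, which proves (b).
\end{proof}

The core of the paper is the next result. It is the combination of Propositions~\ref{prop:upper}, \ref{prop:lower}, \ref{prop:oddupper} and~\ref{prop:oddlower}.

\begin{theorem}\label{thm:exp}
Let $T\ne0$ be a $d$-form that is even or free. Then a Sylow $p$-subgroup of $G_d(T)$ has exponent $p^{e_d(T)}$.
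\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:exp}]
An isometry $\phi$ of order $m$ is a product $su$ of two powers of $\phi$, of orders $m'$ and $p^a$. Apply Proposition~\ref{prop:tame}(a) to $s$, and let $D$ be the set of $d$ with $T^{(d)}\neq0$. The order of $s$ on such a summand is $d$, so $\operatorname{lcm}D=m'$. A $p$-group acting on a non-zero finite abelian $p$-group fixes a non-zero element. Hence $\Fix\phi=0$ if and only if $\Fix s=0$, that is, $1\notin D$. Under the hypotheses of (a) or (b), each $T^{(d)}$ is even or free, and Theorem~\ref{thm:exp} shows that the splitting is admissible.

Conversely, given an admissible splitting, define $s$ on each summand by Proposition~\ref{prop:tame}(b). By Theorem~\ref{thm:exp} its centralizer contains an element $u$ of order $p^a$. Then $su$ has order $m$, and it has no non-zero fixed points if $1\notin D$.
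\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (a) is the case $m'=1$. For $q\ne p$, an isometry of order $q^r$ exists if and only if $S_k(q^r)$ is a summand of $B$. So (b) follows from Theorem~\ref{thm:class} and Lemma~\ref{lem:split}. If $q=2$, we may use $-1$ on the complement. If $q$ is odd, a power of $s$ is an isometry of $S_k(q^j)$ of order $q$ without non-zero fixed points, so $S_k(q^j)$ is a sum of copies of $S_k(q)$. Thus an admissible splitting with $1\notin D$ exists if and only if $B\cong S_k(q)^c$ and $n\ge2f$.
\end{proof}

\begin{remark}\label{rem:left}
The proof shows that Theorem~\ref{thm:main}(a) holds for every form on a $2$-group, if $2^{e_1}$ is taken to mean the exponent of a Sylow $2$-subgroup of the isometry group. We have no formula for this number when the form is neither free nor even. Every non-zero form on a group other than $\Z_2$ has an isometry of order $2$, so the gap matters only when $4\mid m$. For a knot $K$, the deck transformation has no non-zero fixed points on the torsion of $H_1(\Sigma_n(K);\Z)$. By Theorem~\ref{thm:main}(b) the linking form is then even, as is also observed in \cite{Pol}.
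\end{remark}

\section{Upper bounds for the exponent}\label{sec:upper}

In Sections~\ref{sec:upper} and~\ref{sec:lower}, $T$ is an even $d$-form with highest level $k$, and $G=G_d(T)$. Ranks are taken over $\cO$. We write $M[p^j]$ for the kernel of $p^j$, and we put $\beta=p^k\lambda$ when there is a form.

Let $u\in G$ have $p$-power order and let $X=u-1$. Modulo $p$, the diagonal block $X_{ii}\colon M_i\to M_i$ is the map induced by $X$ on
\[M[p^i]/(M[p^{i-1}]+pM[p^{i+1}])\cong M_i/pM_i,\]
so it is nilpotent. In fact $X_{ii}^{h_i}\equiv0\pmod p$. This needs proof only in the orthogonal type with $p$ odd and $n_i$ even. There $u$ induces an isometry of $M_i/pM_i$. If it were a single Jordan block with generator $x$, then $(u-u^{-1})^{n_i-1}x$ would be a non-zero vector orthogonal to the image of $X$. By skew-adjointness it would also be orthogonal to $x$, which is impossible.

We can therefore write the module $M_i$ as a direct sum of $h_i$ free submodules $M_{i,1},\dots,M_{i,h_i}$, called \emph{cells}, so that modulo $p$ the block $X_{ii}$ maps each cell into the sum of the later ones. If $h_i=n_i$, we take cells of rank one. We list all the cells in two ways. The \emph{first list} goes by decreasing level and the \emph{second list} by increasing level. In both, cells of one level keep their order. Consider the block of $X$ from a cell $C$ to a cell $C'$.
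\begin{itemize}
\item Unless $C'$ comes after $C$ in the first list, the image of the block lies in $pC'$.
\item Unless $C'$ comes after $C$ in the second list, the block kills $C[p]$. It then maps $C[p^j]$ into $C'[p^{j-1}]$ for all $j\ge1$.
\end{itemize}

A \emph{path} of length $l$ is a sequence of $l+1$ cells. Its \emph{value} is the composite of the corresponding blocks of $X$, so that $X^l$ is the sum of the values of all paths of length $l$. The \emph{hook} at level $i$ is the path that runs through the cells of level $\ge i$ as in the first list, and then through those of level $>i$ as in the second list. It has $H_i$ cells. Put $R_i=h_i+\dots+h_k$.

\begin{lemma}\label{lem:path}
Suppose that a path of length $l$ has lowest level $i$, and that its value is not killed by $p^c$. Then $t=i-1-c$ is non-negative and $l<H_i+tR_i$. If $t=0$, the path is a subsequence of the hook at level $i$.
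\end{lemma}
\begin{proof}
Cut the path at a cell of level $i$. Call a step \emph{backward} if it precedes the cut and does not advance in the first list, or if it follows the cut and does not advance in the second list. Let there be $t_1$ and $t_2$ steps of these two kinds.

The value of the first part, multiplied by $p^c$, has image in $p^{c+t_1}M_i$. The second part kills $M[p^{t_2}]$. Hence $c+t_1+t_2<i$, that is, $t_1+t_2\le t$. The stretch around the cut that has no backward steps is a subsequence of the hook. Each backward step adds a run of at most $R_i$ cells.
\end{proof}

We have $u^{p^b}-1=\sum_{l=1}^{p^b}\binom{p^b}{l}X^l$, and the $l$-th coefficient has $p$-adic valuation $b-v_p(l)$. So a path of length $l$ with lowest level $i$ can contribute to $u^{p^b}-1$ only if
\begin{equation}\label{eq:contrib}
v_p(l)=b-i+1+t\quad\text{and}\quad l<H_i+tR_i\qquad\text{for some }0\le t\le i-1.
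\end{equation}

\begin{corollary}\label{cor:path}
If $p^b\ge p^{i-1}H_i$, no path with lowest level $i$ contributes to $u^{p^b}-1$.
\end{corollary}
\begin{proof}
The first condition in \eqref{eq:contrib} gives $l\ge p^tH_i\ge(t+1)H_i$, which contradicts the second.
\end{proof}

The \emph{compression} of $u$ to $M_{>i}=\bigoplus_{j>i}M_j$ is the corresponding diagonal block of $u$. Its powers are computed from the paths that stay above level $i$. The case $i=0$ of the next result is the upper bound in Theorem~\ref{thm:exp}. The general case is needed in Section~\ref{sec:lower}.

\begin{proposition}\label{prop:upper}
Let $i<k$ be zero or a level, and let $g$ be the compression of $u$ to $M_{>i}$. Suppose that $b\ge i$ and that $b\ge E_j$ for all levels $j>i$. Suppose also that $b\ge i+1$ if $(p,d)=(2,1)$, or if (X2) applies and $i=k-2$. Then $g^{p^b}=1$. In particular, $u^{p^{e_d(T)}}=1$.
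\end{proposition}
\begin{proof}
Let $j>i$ be the lowest level with $p^b<p^{j-1}H_j$. If there is none, Corollary~\ref{cor:path} applies. Otherwise $E_j$ is one of the values changed in (X1)--(X3), and by Corollary~\ref{cor:path} we may replace $g$ by the compression to $M_{\ge j}$. A level $i'$ with $i<i'<j$ satisfies the hypotheses imposed on $i$. Indeed, $p^b\ge p^{i'-1}H_{i'}$, where $H_{i'}\ge3$ in general and $H_{i'}\ge5$ in the two special cases. So we may assume that $j$ is the next level above $i$.

Since $u$ is an isometry and the $M_l$ are orthogonal and even, for $x,y\in M_{>i}$ we have
\begin{equation}\label{eq:approx}
\beta(gx,gy)\equiv\beta(x,y)\pmod{p^{k-i}},\qquad\beta(gx,gx)\equiv\beta(x,x)\pmod{2p^{k-i}}
\end{equation}
in $\cO/p^k$; the second congruence is asserted only in the orthogonal type. The same holds for all powers of $g$. We lift $g$ to a matrix over $\cO$, with the basis vectors of level $k$ first.

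\emph{Case (X1), $j=k$.} Here $g$ is a scalar with $g\equiv1\pmod p$ and $g^2\equiv1\pmod{p^{k-i}}$. So $g\equiv1\pmod{p^{k-i}}$ and $g^{p^i}=1$.

\emph{Case (X2), $j=k-1$.} The choice of $j$ gives $b=k-2$, so $i\le k-3$. We may take $\beta=\pm\diag(1,3)$ and $g=\mat x{3y}zw$ with $x\equiv w\equiv1\pmod3$. By \eqref{eq:approx},
\[x^2\equiv1-3z^2,\qquad w^2\equiv1-3y^2\pmod9,\qquad y\equiv-z\pmod3.\]
If $3\mid z$, then $x\equiv w\equiv1\pmod9$ and $3\mid y$. Otherwise $x\equiv w\equiv4\pmod9$, so $g$ has trace $-1$ and determinant $1$ modulo $9$, and $g^2+g+1\equiv0\pmod9$. In both cases $g^3=1+9W$, where the first row of $W$ is divisible by $3$. Hence $g^{3^{k-2}}\equiv1+3^{k-1}W\pmod{3^k}$, and this acts trivially on $M_k\oplus M_{k-1}$.

\emph{Case (X3).} We have $i\le k-2$: for $j=k$ this follows from $2^b<2^{k-1}n_k$ and the hypotheses on $b$. If $d=1$ and $i=0$, we use \eqref{eq:approx} with $i=1$, which is harmless as $k\ge3$ and $b\ge2$.

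We claim that if a power of $g$ equals $1+2Z$, where the matrix $Z$ acts on $M_{\geq j}$, then $(1+2Z)^{2^{k-2}}=1$ on this module. By Lemma~\ref{lem:power} it suffices to show that the map $\bar Z$ induced by $Z$ on $M_k/2M_k$ is $0$ or $1$. If $d=3$, then $\bar Z$ is a scalar, and \eqref{eq:approx} modulo $4$ shows that it equals its conjugate. If $d=1$, then \eqref{eq:approx} modulo $8$ shows that $\beta(x,Zx)$ is even for all $x$. In the symplectic plane $M_k/2M_k$ every non-zero vector is then an eigenvector of $\bar Z$, so $\bar Z$ is a scalar. The claim follows.

Let $r$ be the rank of $M_{\geq j}$ and let $N=2^{\lceil\log_2r\rceil}$. By the Cayley--Hamilton theorem $g^N\in1+2\cO[g]$, so $g^{2^{k-2}N}=1$. This finishes the proof unless $d=1$ and $j=k$.

In that case, if $g\equiv1\pmod2$, we apply the claim to $g$ itself. Otherwise $M_k$ has a basis $x,gx$. Write $g^2=\tau g-\Delta$, $\beta(x,x)=2c$ and $\beta(x,gx)=\mu$. Then $\tau$ is even, while $\Delta$ and $\mu$ are odd. Computing $\beta(gx,g^2x)$ and $\beta(g^2x,g^2x)/2$ by \eqref{eq:approx}, we get
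\[(1+\Delta)\mu\equiv2c\tau,\qquad\tau\Delta\mu\equiv c\tau^2+c(\Delta^2-1)\pmod{2^{k-i}}.\]
Substituting the first congruence into the second shows that an odd multiple of $\tau$ vanishes. So $\tau\equiv0$, $\Delta\equiv-1$ and $g^2\equiv1\pmod{2^{k-i}}$. Hence $g^{2^{i+1}}=1$.
\end{proof}

\section{Regular isometries}\label{sec:regular}

An automorphism $u$ of a finite $\cO$-module $M$ is \emph{regular} if $X=u-1$ is a single nilpotent Jordan block both on $M/pM$ and on $M[p]$. Its order is then a power of $p$. For an isometry either condition implies the other, by duality. A \emph{lattice} is a free $\cO$-module with a symmetric or hermitian form, linear in the first variable. An isometry of a lattice is regular if its reduction modulo $p$ is. We begin with a version of the Eichler transformation.

\begin{lemma}\label{lem:eichler}
Let $u_0$ be an isometry of a unimodular lattice $\Lambda_0\neq0$, and let $x\in\Lambda_0$ satisfy $\beta(x,x)=c+\bar c$ with $c\in\cO$. Let $P$ be a plane with basis $w,z$ such that $\beta(w,z)=1$ and $\beta(z,z)=0$. Then
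\[uw=w+x-cz,\qquad uy=u_0y-\beta(u_0y,x)z\quad(y\in\Lambda_0),\qquad uz=z\]
defines an isometry of $P\oplus\Lambda_0$. Its characteristic polynomial is $(t-1)^2$ times that of $u_0$. If $u_0$ is regular and $x$ generates $\Lambda_0$ over $\cO[u_0]$, then $u$ is regular.
\end{lemma}
\begin{proof}
The first two statements are direct checks. For the last, let $n=\rank\Lambda_0$ and $y=(u_0-1)^{n-1}x$. Modulo $p$ we have $X^{n+1}w=-\beta(y,x)z$. Also modulo $p$, the vector $y$ is non-zero and fixed by $u_0$. It is therefore orthogonal to the image of $u_0-1$, and so not to $x$.
\end{proof}

\begin{corollary}\label{cor:lattice}
Let $T$ be an even $d$-form with a single level $k$ and $h_k=n_k=n$. Then $G_d(T)$ has a regular element that lifts to an automorphism of $\cO^n$, isometric when there is a form. Its characteristic polynomial is $(t+1)(t-1)^{n-1}$ if $(p,d)=(2,1)$, and $(t-1)^n$ otherwise.
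\end{corollary}
\begin{proof}
In the linear type take a Jordan block. In the other types, add hyperbolic planes by Lemma~\ref{lem:eichler}, starting as follows. For odd $n$, use the identity in rank one. For even $n$ in the unitary type, use $w\mapsto w+(\zeta-\bar\zeta)z$, $z\mapsto z$ on a hyperbolic plane. For $(p,d)=(2,1)$, exchange the basis vectors of $\mat0110$ or $\mat2112$.
\end{proof}

\begin{proposition}\label{prop:regular}
If $T$ is an even $d$-form with $h_i=n_i$ for all $i$, then $G_d(T)$ contains a regular element.
\end{proposition}
\begin{proof}
In the linear type, order a basis by decreasing level and let $X$ send each vector to the next, and the last to zero. For consecutive levels $i<j$, add $p^{j-i}$ times the first vector of $M_j$ to the image of the last vector of $M_i$. Then $1+X$ is regular.

In the other types we use Hensel's lemma in the following form. Call a matrix even if it can be written as $C+C^*$. If $A$ is even and invertible and $A'=A+p^c(C+C^*)$ with $c\geq1$, then $g=1+p^cA^{-1}C$ satisfies $g^*Ag=A'+p^{2c}C^*A^{-1}C$, and $C^*A^{-1}C$ is even. By iteration, $A$ and $A'$ are congruent by a matrix that is the identity modulo $p$.

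Choose regular elements $u_i$ on the $M_i$, and bases in which they are lower unitriangular modulo $p$. For consecutive levels $i<j$, let $f\colon M_j\to M_i$ send the last basis vector to the first, and the others to zero. Its adjoint $f^*$ has image in $p^{j-i}M_j$. The map $(x,y)\mapsto(x-f^*y,fx+y)$ takes $M_j$ and $M_i$ to orthogonal submodules, and it changes each of their Gram matrices by $p$ times an even matrix. Correcting it by Hensel's lemma, we obtain an isometry $g_f$ of $M_j\oplus M_i$ that equals $(x,y)\mapsto(x,fx+y)$ modulo $p$.

On $M/pM$, the product of $\bigoplus u_i$ and all the $g_f$ is lower unitriangular, and all its subdiagonal entries are non-zero. So it is regular.
\end{proof}

The next three lemmas compute orders.

\begin{lemma}\label{lem:order}
Let $u=1+X$ be an $r\times r$ matrix over $\cO$, where $X$ is a single nilpotent Jordan block modulo $p$.
\begin{itemize}
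\item[(a)] If $(t-1)^h$ divides the characteristic polynomial of $u$ and $h\ge2$, then the order of $u$ modulo $p^k$ is at least $p^{k-1+\lceil\log_ph\rceil}$.
\item[(b)] If $X$ is lower triangular modulo $p$ and its entry $X_{1r}$ is $p$ times a unit, then the characteristic polynomial of $X$ is Eisenstein.
\item[(c)] Let $p=2$ and suppose that this polynomial is Eisenstein. Then $A=\cO[X]$ is a discrete valuation ring with $v(X)=1$ and $v(2)=r$, and $\cO^r\cong A$. With $N=2^{\lceil\log_2r\rceil}$ and $\kappa=N+v(u^N+1)$, we have
\[v(u^{2^cN}-1)\le\kappa+(c-1)r\qquad(c\ge0).\]
If $r$ is not a power of $2$, then $\kappa<3r$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The $\cO[X]$-module $\cO^r$ is cyclic, so it maps onto $\cO[X]/X^h$. Let $N$ be the largest power of $p$ below $h$. The coefficient of $X^N$ in $(1+X)^{p^{k-1}N}$ is not divisible by $p^k$.

(b) The first row and the last column are divisible by $p$, and the minor complementary to $X_{1r}$ is a unit. So $\det X$ is $p$ times a unit.

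(c) For $y\in A$, the valuation $v(y+1)$ equals $v(y-1)$ if $v(y-1)<r$. It is at least $r$ otherwise, and it equals $r$ if $v(y-1)>r$. Hence $v(u^N-1)=N$ and $v(u^{2N}-1)=\kappa\ge N+r$, and each further squaring adds $r$. If $r<N$, then $\kappa=N+r<3r$.
\end{proof}

\begin{lemma}\label{lem:cayley}
Let $p$ be odd and let $Y$ be a skew-adjoint endomorphism of $T$ with $Y^3=-\nu Y$, where $p\mid\nu$. If $p=3$, assume that $\nu\not\equiv3\pmod9$. Then the order of the isometry $u=(1+Y)(1-Y)^{-1}$ is the additive order of $Y$.
\end{lemma}
\begin{proof}
For $N=p^b$ we have $u^N-1=2\sigma Y(1-Y)^{-N}$ with $\sigma=\sum_j\binom N{2j+1}(-\nu)^j$. Modulo $pN$, the number $\sigma$ is $N$ if $p>3$, and $N(1-\nu/3)$ if $p=3$ and $b>0$. So $\sigma$ is $N$ times a unit.
\end{proof}

We write $\rho_x$ for the reflection $y\mapsto y-2\beta(y,x)x/\beta(x,x)$. It is defined on a $\Zh_2$-lattice whenever $4\nmid\beta(x,x)$.

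\begin{lemma}\label{lem:binary}
A $2^k$-form of rank $2$ with $k\ge2$ has an isometry of order $2^{k-2}$. If it has a vector $x$ with $\beta(x,x)\equiv2\pmod4$, it also has one of order $4$.
\end{lemma}
\begin{proof}
Lift the form to a lattice with Gram matrix $A$. The matrix $Y=A^{-1}\mat01{-1}0$ is invertible and skew-adjoint, and $(1+2Y)(1-2Y)^{-1}\equiv1+4Y\pmod8$ has order $2^{k-2}$. For the second statement choose $y$ with $\beta(x,y)$ odd. The map $\sigma_y=1+2^{k-1}\beta(\,\cdot\,,y)y$ is an isometry modulo $2^k$. As $\rho_xy\not\equiv y\pmod2$, the element $(\rho_x\sigma_y)^2=\sigma_{\rho_xy}\sigma_y$ has order $2$.
\end{proof}

Finally, we need five explicit lattices of rank four.

\begin{example}\label{ex:quartic}
For $c\in\{0,1\}$ let $F_c=t^4+2ct^3+4t^2+2ct+1$, and let $u$ be multiplication by $t$ on $A=\Zh_2[t]/F_c$. The polynomial $F_c(1+X)$ is Eisenstein. Since $t^4+1$ equals $-4t^2$ or $-2t(t+1)^2$, the number $\kappa$ of Lemma~\ref{lem:order} is $12$ for $c=0$ and $10$ for $c=1$. A sequence $\mu_j=\mu_{-j}$ satisfying the linear recurrence with polynomial $F_c$ defines a $u$-invariant form $\beta(t^i,t^j)=\mu_{i-j}$ on $A$. We use the following sequences.
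\[
\begin{array}{c|c|c|c}
c&(\mu_0,\mu_1,\mu_2,\mu_3)&\det&\text{indices}\\\hline
0&(0,1,0,-5)&36&(+,+)\\
0&(2,1,-4,-5)&324&(-,-)\\
1&(0,1,-2,-1)&20&(+,-)\\
1&(2,1,-6,3)&500&(-,+)\\
1&(1,-1,0,3)&5&
\end{array}
\]
In the first four rows, $1$ and $t$ span an even unimodular plane. Modulo $2$ its complement is the radical, which is spanned by $1+t^2$ and $t+t^3$. These vectors have norms divisible by $4$, so the complement is an even unimodular plane scaled by $2$. The last column lists the indices of the two planes, which are read off from the determinants.

In the last row, $1+t$ and $t+t^2$ span a hyperbolic plane, whose complement is odd of determinant $-5$. So this lattice is odd and unimodular, with $\gamma=0$.
\end{example}

\section{Elements of maximal order in Sylow groups}\label{sec:lower}

\begin{proposition}\label{prop:lower}
The group $G$ contains an element of order $p^E$, where $E=e_d(T)$.
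\end{proposition}
\begin{proof}
We use induction on the rank of $M$. The group of a summand embeds in $G$, so we may assume that $M$ is \emph{minimal}: every proper non-zero summand has a smaller value of $e_d$. If $i$ is the lowest level, then $E=E_i>E_j$ for all levels $j>i$. Put $\delta=2$ in the orthogonal type and $\delta=1$ otherwise.

\smallskip
\emph{Case 1: $d\le2$, $p$ is odd, and either $M$ has rank $2$, or $M$ has rank $3$, (X2) applies and $i=k-2$.}
In rank $2$ we may scale so that $\beta=\diag(1,\nu)$ with $v_p(\nu)=k-i$. The map $Y\colon x_1\mapsto x_2$, $x_2\mapsto-\nu x_1$ is skew-adjoint, has additive order $p^i$, and satisfies $Y^2=-\nu$. If $i=k$ or (X2) applies, then $E=i-1$, and we apply Lemma~\ref{lem:cayley} to $pY$. Otherwise $E=i$ and we apply it to $Y$. Its hypothesis can then fail only for $p=3$, $k=2$. In that case $E=1$, and $(1+Y)(1-Y)^{-1}\ne1$ suffices.

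In rank $3$ we have $E=k-1$ and, after scaling, $\beta=\diag(1,\nu_1,\nu_1\nu_2)$ with $\nu_1\equiv3$ and $\nu_2\equiv\pm3\pmod9$. Let $Y$ send $x_1,x_2,x_3$ to $x_2$, $x_3-\nu_1x_1$, $-\nu_2x_2$. It is skew-adjoint of additive order $3^{k-1}$, and $Y^3=-(\nu_1+\nu_2)Y$. Lemma~\ref{lem:cayley} applies.

\smallskip
Outside Case 1 we have $h_j=n_j$ for all $j$. Otherwise a proper summand with ranks $h_j$ would have the same $E_i$. Here (X2) can be avoided, since a binary form has rank one summands of both square classes. Thus $G$ contains regular elements, by Proposition~\ref{prop:regular}.

\smallskip
\emph{Case 2: $i=k$.} Let $n=n_k$. If $(p,d,n)=(2,1,2)$, use Lemma~\ref{lem:binary}, or a regular element if $k=1$. In the other cases with $n\ge2$, use Corollary~\ref{cor:lattice} and Lemma~\ref{lem:order}(a). Note that $\lceil\log_2(n-1)\rceil=\lceil\log_2n\rceil$ for even $n\ge4$.

Let $n=1$. If $d\le2$, then $E=0$. If $d\ge3$, take the scalar $1+p\xi$ in the linear type and $(1+p\xi)/(1+p\bar\xi)$ in the unitary type. It is $1+p\theta$ modulo $p^2$, with $\theta=\xi$ or $\theta=\xi-\bar\xi$. It has order $p^{k-1}$ if $\theta$ is a unit and, for $p=2$, also $\theta\not\equiv1\pmod2$. For $p=2$, the residue of $\theta$ can be any element of $\cO_0/2$, so this can be arranged unless $d=3$. For $(p,d)=(2,3)$, use $-1$ if $k=2$ and $(1+4\zeta)/(1+4\bar\zeta)$ if $k\ge3$.

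\smallskip
\emph{Case 3: $p=2$, $i=k-1\ge2$ and $n_k=\delta$.} Let $r=n_{k-1}+n_k$. Take a regular $u$ and lift $X$ to a matrix over $\cO$, ordered by the first list. Regularity on $M[2]$ shows that $X_{1r}$ is twice a unit. By Lemma~\ref{lem:order}, $M$ is a quotient of the discrete valuation ring $A$, and its length is $(k-1)r+n_k$. So
\begin{equation}\label{eq:nonzero}
u^{2^cN}\ne1\text{ on }M\quad\text{whenever}\quad\kappa\le(k-c)r.
\end{equation}

Suppose that $d\ge5$. Then $E=k-2+\lceil\log_2(r+1)\rceil$, and by minimality $r=N$ is a power of $2$. We may replace $u$ by $1+\theta X$ in the linear type. In the unitary type we may replace it by the isometry
\[(1+\xi X)\bigl(1+\bar\xi(u^{-1}-1)\bigr)^{-1}\equiv1+\theta X\pmod{X^2},\qquad\theta=\xi+\bar\xi.\]
Here $\theta$ is any unit of $\cO_0$, and the residue of $X^r/2$ is multiplied by $\theta^r$. As $\cO_0/2$ has more than two elements, we can make this residue different from $1$. Since $(u^r+1)/2\equiv1+X^r/2\pmod X$, we then have $\kappa=2r$. Now \eqref{eq:nonzero} with $c=k-2$ shows that $u$ has order at least $2^{k-1}r=2^E$.

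Suppose that $d\in\{1,3\}$. Then $2^E=2^{k-2}N$, and by \eqref{eq:nonzero} it suffices to have $\kappa\le3r$. This holds if $r$ is not a power of $2$. Otherwise minimality forces $(d,r)=(3,2)$ or $(1,4)$. In the first case $\beta=\diag(1,2)$. Take $u=\mat x{-2\bar y}y{\bar x}$ with $x=2+\sqrt{-3}$ and $y\bar y=-3$. This is a regular isometry with $u^2+1=4u$, so $\kappa=6$. In the second case $M$ is $A/2^kA^\#$ with the form $\beta/2^k$, where $A$ is one of the first four lattices of Example~\ref{ex:quartic} and $A^\#$ is its dual. There $\kappa\le12$.

\smallskip
\emph{Case 4: all other $M$.} Now $i<k$, and $E_i$ is not changed by (X1)--(X3). Put $H=H_i$ and $r=h_{i+1}+\dots+h_k$, so that $R_i=H-r$. Let $N$ be the largest power of $p$ below $H$, and let $b=E-1$. Then $p^b=p^{i-1}N$. We show that $u^{p^b}\ne1$ for every regular $u$.

We first claim that
\begin{equation}\label{eq:tight}
H\le N+\delta.
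\end{equation}
If $h_i>\delta$, this follows from minimality on removing a summand of rank $\delta$ from $M_i$. (If the removal brings (X2) into play at level $i$, then $H=5$ and $N=3$.) Suppose that $h_i\le\delta$, and let $j$ be the next level. If $E_j\ge j-1+\log_pr$, then $E_j\le b$ gives $pr\le N$, and $H=h_i+2r\le N+\delta$. Otherwise $E_j$ is given by (X1), by (X2), or by (X3) with $j=k$. Then $(H,N,\delta)$ is $(3,1,2)$, $(5,3,2)$, $(3,2,1)$ or $(6,4,2)$. This proves \eqref{eq:tight}.

As Case 1 is excluded, \eqref{eq:tight} gives $N\ge p$, and hence $H\le2N$. It also gives $N\ge4$ if $(p,d)=(2,1)$, and $N\ge9$ if (X2) applies and $i=k-2$. So Proposition~\ref{prop:upper} applies to $i$ and $b$. It shows that the total contribution to $u^{p^b}-1$ of the paths avoiding level $i$ is zero.

Consider a contributing path that meets level $i$. By \eqref{eq:contrib}, its length $l$ is a multiple of $p^tN$ and $l<H+t(H-r)$. We show that $t=0$. For odd $p$, the bound $H+t(H-r)$ is at most $2N+3\le pN$ if $t=1$, and at most $2(t+1)N\le p^tN$ if $t\ge2$. For $p=2$, the number $r$ is a multiple of $\delta$, so $H-r\le N$. The bound is then at most $(t+2)N\le2^tN$ if $t\ge2$, and at most $2N$ if $t=1$ and $r\ge2\delta$.

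There remains the case $p=2$, $t=1$, $r=\delta$. Then $i\ge2$ and $k$ are the only levels, and $i\le k-2$ because Case 3 is excluded. A step from level $i$ to level $k$ has image in $4M$, and a step from level $k$ to level $i$ kills $M[4]$. So a backward step between the levels counts twice in the proof of Lemma~\ref{lem:path}, and it cannot occur. The path has at most one backward step, which stays within a level. It therefore has at most $H+h_i=2H-2\delta\le2N$ cells, contradicting $l\ge2N$.

Thus $t=0$, and $l=N$ since $H\le2N$. By Lemma~\ref{lem:path} the path is a subsequence of the hook. Let $C$ be the $(N+1)$-st cell of the hook. Since $N>r$, the hook reaches level $i$ no later than at this place. So the only such path that ends in $C$ is the initial segment of the hook.

By regularity, blocks between consecutive cells of the first list are surjective, and blocks between consecutive cells of the second list are injective. Hence the value of the initial segment has image isomorphic to $\cO/p^i$. Its coefficient $\binom{p^b}N$ has valuation $i-1$, so $u^{p^b}\ne1$.
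\end{proof}

\section{Odd forms over $\Z_{2^k}$}\label{sec:odd}

Let $B$ be an odd $2^k$-form with orthogonal basis $x_1,\dots,x_n$, and let $h$ be as in Definition~\ref{def:odd}. For $n=1$ the isometry group is $\{x:x^2=1\}$, and Theorem~\ref{thm:exp} is clear. Assume that $n\ge2$. Note that $\beta(x,x)\bmod4$ depends only on the class of $x$ in $V=B/2B$ when $k\geq2$.

\begin{proposition}\label{prop:oddupper}
An isometry $u$ of $B$ of $2$-power order has order at most $2^{e_1(B)}$.
\end{proposition}
\begin{proof}
We first show that $X^h=0$ on $V$ if $h>0$. This gives the bound $k-1+\lceil\log_2h\rceil$. The vector $w=\sum x_j$ is the only one in $V$ with $\beta(x,w)=\beta(x,x)$ for all $x$, so it is fixed. If $n$ is odd, then $V=\langle w\rangle\oplus w^\perp$, and we are done.

Suppose that $h=n-2\ge2$ and $X^{n-2}\ne0$ on $V$. The Jordan type of $X$ is then $(n)$ or $(n-1,1)$. In the first case $w=Xy$ with $y\in XV$, and $w$ is orthogonal to $XV$. The identity $\beta(Xy,Xy)=-2\beta(Xy,y)$ in $B$ gives $\beta(w,w)\equiv0\pmod4$, whereas $\beta(w,w)\equiv\gamma\equiv2\pmod4$. In the second case we use the invariant symplectic form $\beta(x,y)+\beta(x,w)\beta(y,w)$ on $V$. A non-zero vector $X^{n-2}y$ is orthogonal to the hyperplane $\ker X^{n-2}$, and so not to $y$. Hence $y$ generates a non-degenerate subspace of odd dimension $n-1$, which is impossible.

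We turn to the table. For $n=2$ we have $u^2\equiv1\pmod2$. If $\det B\equiv3\pmod4$, then even $u\equiv1\pmod2$, since the non-zero vectors of $V$ have distinct norms modulo $4$. This settles $k=2$, so let $k\ge3$.

If $1+2Z$ is an isometry, the isometry equations modulo $4$ and $8$ give $Z_{ij}\equiv Z_{ji}$ and $\sum_{i\ne j}Z_{ij}\equiv0\pmod2$. So the odd off-diagonal entries of $Z$ form a graph $\Gamma(Z)$ in which all degrees are even. If this graph has no edges, then $(1+2Z)^2\equiv1\pmod8$.

\emph{Rank $2$.} The graph has no edges. So $u^4\equiv1\pmod8$, and $u^2\equiv1\pmod8$ if $u\equiv1\pmod2$. This gives the first and third rows. For the second row we may assume that $k\ge4$ and, after scaling, that $B=\diag(1,1)$. We may also assume that $u$ exchanges $x_1$ and $x_2$ modulo $2$. The norms of the columns show that $u_{11}$ and $u_{22}$ are divisible by $4$, and their orthogonality gives $u_{11}+u_{22}\equiv0\pmod8$. Hence $u^2\equiv-\det u\pmod8$ and $u^4\equiv1\pmod{16}$.

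\emph{Rank $3$.} We need $u^4\equiv1\pmod8$, which is clear if $u\equiv1\pmod2$. The vectors of odd norm in $V$ are $x_1,x_2,x_3,w$, so we may assume that $u$ exchanges $x_1,x_2$ and fixes $x_3$ modulo $2$. Write $u^2=1+2Z$. Then $2Z_{12}\equiv u_{11}+u_{22}\equiv\beta(ux_1,ux_2)=0\pmod4$. A graph on three vertices with even degrees and a missing edge has no edges, as required.

\emph{The form $\diag(1,1,1,1)$.} We need $u^8\equiv1\pmod8$, which is clear if $u^2\equiv1\pmod2$. The $x_j$ are the only vectors of $V$ of norm $1$ modulo $4$. So we may assume that $u=\pi(1+2Y)$, where $\pi$ is the matrix of the cycle $(1234)$. Then $u^4=1+2Z$, where $\Gamma(Z)$ is the sum modulo $2$ of the four rotations of $\Gamma(Y)$. The edges $13$ and $24$ occur in this sum an even number of times. Any other edge occurs as many times as $\Gamma(Y)$ has edges between $\{1,3\}$ and $\{2,4\}$. This number is even, because all degrees are even. So $\Gamma(Z)$ has no edges.
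\end{proof}

\begin{proposition}\label{prop:oddlower}
The form $B$ has an isometry of order $2^{e_1(B)}$.
\end{proposition}
\begin{proof}
Suppose first that $k\ge2$, and lift $B$ to a $\Zh_2$-lattice.

\emph{The table.} The first two rows follow from Lemma~\ref{lem:binary}, together with the isometry $-1$. For the third, scale $B$ to the norm form of $\Zh_2[\sqrt{-5}]$. The element $g=(2+\sqrt{-5})/3$ has norm one and $-g^2\equiv1+4\sqrt{-5}\pmod8$, so its order is $2^{\max(k-1,2)}$. In rank $3$ we may assume that $a_1\equiv a_2\pmod4$. One of the planes $\langle x_1,x_2\rangle$ and $\langle x_1+2x_3,x_2\rangle$ then has determinant $5$ modulo $8$, and we use $g$ on it. Finally, $\diag(1,1,1,1)\cong\diag(1,5)\oplus\diag(1,5)$, and $(x,y)\mapsto(gy,x)$ has twice the order of $g$.

\emph{Other forms of rank $4$.} If $\gamma=\pm2$, then by Lemma~\ref{lem:split} the form is the sum of a hyperbolic plane and an odd plane $\Lambda_0$. The latter has a vector $x$ of norm $2$ modulo $4$. Lemma~\ref{lem:eichler} with $u_0=1$ gives $u^jw\equiv w+jx$ modulo $z$, so $u$ has order at least $2^k$.

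If $(\gamma,\det)$ is $(0,1)$ or $(4,5)$, then $B$ is the sum of $\mat1110$ and an even plane. Corollary~\ref{cor:lattice} and Lemma~\ref{lem:eichler} give a regular isometry with characteristic polynomial $(t+1)(t-1)^3$. Its order is at least $2^{k+1}$, by Lemma~\ref{lem:order}(a). If $(\gamma,\det)=(0,5)$, take the last lattice of Example~\ref{ex:quartic}. Then $v(u^{2^k}-1)\le10+4(k-3)<4k$, so again the order is at least $2^{k+1}$. The remaining pair $(4,1)$ belongs to $\diag(1,1,1,1)$.

\emph{Rank $n\ge5$.} By Lemma~\ref{lem:split}, $B$ has an even summand $\Lambda_0$ of rank $n-1$ or $n-2$, and this rank is at least $4$. Proposition~\ref{prop:lower} for $\Lambda_0$ finishes the proof, unless $h=n$ and $n$ is not a power of $2$.

In that case we may take $B=P\oplus\Lambda_0$, where $P$ has a basis $w,z$ with Gram matrix $\mat111{4c}$ and $c\in\{0,1\}$. Let $u_0$ be a regular isometry of $\Lambda_0$. Its generators form an affine hyperplane in $\Lambda_0/2\Lambda_0$. The quadratic form cannot vanish on this hyperplane, for then $\beta$ would vanish on the parallel linear hyperplane, which is impossible in rank at least $4$. So there is a generator $x$ with $\beta(x,x)\equiv2\pmod4$.

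Put $u=\rho_{x+z}\rho_x(1\oplus u_0)$. Modulo $2$ this is the isometry of Lemma~\ref{lem:eichler}. It is thus regular, and lower triangular modulo $2$ in a basis that begins with $w$ and ends with $z$. We have $\rho_w\equiv1\pmod2$ and $\rho_wz=z-2w$. Hence one of $u$ and $u\rho_w$ satisfies the hypothesis of Lemma~\ref{lem:order}(b). For this isometry, Lemma~\ref{lem:order}(c) gives $v(u^{2^{k-2}N}-1)<kn$. So its order is at least $2^{k-1}N$.

Finally let $k=1$. For $n=2$, exchange $x_1$ and $x_2$. For $n\ge3$, the form is the reduction of an odd $4$-form with $\gamma\in\{0,1\}$. That form has an isometry of order $2^{1+\lceil\log_2h\rceil}$, and reduction modulo $2$ at most halves the order.
\end{proof}

This completes the proofs of Theorems~\ref{thm:exp} and~\ref{thm:main}.

\section{Naik's criterion at primes dividing the period}\label{sec:links}

\begin{proof}[Proof of Theorem~\ref{thm:app}]
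Lift the rotation to $\Sigma=\Sigma_n(L)$ so that it fixes a point over the axis. The lift has order $m$ and commutes with the deck transformations. The fixed set of each non-trivial power is therefore the preimage of the axis, which consists of $r$ circles with $1\le r\le n$. The quotient of $\Sigma$ by a subgroup of $\Z_m$ is the branched cover of the quotient link \cite[Section 2]{Naik0}.

Let $s$ be the isometry of $T$ induced by a generator of $\Z_{m'}$, and split $T$ by Proposition~\ref{prop:tame}(a). Then $\bigoplus_{d\mid c}T^{(d)}=\Fix s^c$. By transfer, this group is isomorphic to $H_1(\Sigma/\Z_{m'/c};\Z)_p$. This proves (a).

For (b) we may assume that $a>0$. Let $\Gamma\subset\Z_m$ be the subgroup of order $p$. We use a standard computation from Smith theory; compare \cite{Sik}. Remove from $\Sigma$ an invariant open ball around a fixed point. The reduced integral cohomology of the resulting manifold $Y$ is $H_1(\Sigma;\Z)$, placed in degree $2$. The fixed set $F\subset Y$ consists of an arc and $r-1$ circles. The groups $H^j_\Gamma(Y,F)=H^j(Y/\Gamma,F)$ vanish for $j>3$. So, for a base point $*\in F$,
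\[H^2(\Gamma;T)\cong H^4_\Gamma(Y,*)\cong H^4_\Gamma(F,*)\cong\Z_p^{r-1}.\]
These isomorphisms are natural and $\Z_m$ fixes $F$ pointwise, so $s$ acts trivially on $H^2(\Gamma;T)$. For $d>1$ the map $s-1$ is invertible on $T^{(d)}$, and hence $H^2(\Gamma;T^{(d)})=0$.

If $\Gamma$ acts trivially on $T^{(d)}$, then $H^2(\Gamma;T^{(d)})=T^{(d)}/pT^{(d)}$. This forces $T^{(d)}=0$ when $d>1$, and it forces $T^{(1)}$ to be generated by $r-1<n$ elements when $d=1$. Thus $\Z_{p^a}$ acts faithfully on each summand named in (b). It commutes with $s$, so $a\le e_d(T^{(d)})$ by Proposition~\ref{prop:tame}(a) and Theorem~\ref{thm:exp}.
\end{proof}

\end{document}
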